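\documentclass{article}
\usepackage{amsmath,amssymb}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}[lemma]{Theorem}
\newcommand{\pf}{\noindent\textbf{Proof.} }
\newcommand{\qed}{$\Box$\medskip}

\title{Strong Edge-Coloring of Graphs with Maximum Degree 4:\\ Where the Twentieth Color Is Needed}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Graphs with maximum degree 4 were recently shown to be strongly 20-edge-choosable, and 20 is best possible. We prove that lists of size 20 are needed only on edges that meet a house or a doubled pentagon. Lists of size 19 suffice on all other edges. In particular, 19 colors suffice if the graph has no 4-cycle, or has no 5-cycle. We also prove that, for every $\Delta\ge4$, graphs with maximum degree $\Delta$ and girth at least five are strongly $(\Delta^2+\lfloor 3\Delta/2\rfloor-3)$-edge-choosable. Thus the Erd\H{o}s--Ne\v{s}et\v{r}il conjecture holds for graphs of girth at least five, whatever their maximum degree.
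\end{abstract}

\section{Introduction}

Our graphs are finite and simple. Two distinct edges \emph{see} each other if they share an end, or if some edge joins an end of one to an end of the other. A \emph{strong edge-coloring} gives different colors to any two edges that see each other. If each edge $e$ takes its color from a list $L(e)$, we call it an \emph{$L$-coloring}. A graph is \emph{strongly $k$-edge-choosable} if it has an $L$-coloring whenever all lists have size $k$.

Erd\H{o}s and Ne\v{s}et\v{r}il conjectured that $\Delta^2+\lfloor\Delta/2\rfloor^2$ colors suffice for every graph with maximum degree $\Delta$. This is known for $\Delta\le3$ \cite{An,HQT} and for $\Delta\ge1275$ \cite{CW}. For $\Delta=4$, Hor\'ak \cite{Ho} obtained 23 colors, Cranston \cite{Cr} obtained 22, and Huang, Santana and Yu \cite{HSY} obtained 21. Recent preprints of Wu and Peng \cite{WP} and of Liu, Wang and Shao \cite{LWS} reach the conjectured 20. The strongest result we know of is due to Deng and Yu \cite{DY}: lists of size 20 suffice.

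The number 20 cannot be lowered, because the 20 edges of the graph obtained by doubling every vertex of a 5-cycle all see one another. The next question is which graphs need a twentieth color, and where. One would like to show that no other connected graph needs it. We do not prove that. We prove that the twentieth color can always be confined to the edges that meet one of two small subgraphs. A \emph{house} is a 5-cycle with one chord. A \emph{doubled pentagon} is a 5-cycle together with a sixth vertex joined to two nonconsecutive vertices of the cycle. These subgraphs need not be induced. An edge \emph{meets} a subgraph or a vertex set if it has an end there.

We use the recoloring framework of Deng and Yu. Suppose that $G$ has no $L$-coloring. Let $F$ be a minimal set of edges with no $L$-coloring, where seeing is always decided in $G$. Edges of $F$ are \emph{active}, and the others are \emph{inactive}. Let $d(e)$ be the number of edges that $e$ sees, and let $d_F(e)$ be the number of these that are active. By minimality, $d_F(e)\ge|L(e)|$ for each active $e$.

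A \emph{state} is an $L$-coloring of $F-e$ for some active edge $e$, called the \emph{blank}. Every active edge is the blank of some state. In a state with blank $e$, each color of $L(e)$ appears on an edge seen by $e$. Such an edge is \emph{available} if its color lies in $L(e)$ and appears on no other edge seen by $e$. The set $U$ of available edges therefore satisfies
\begin{equation}\label{avail}
|U|\ge 2|L(e)|-d_F(e).
\end{equation}
For $f\in U$, the \emph{move} $e\to f$ passes the color of $f$ to $e$ and leaves $f$ blank. The result is a state in which $e$ is available, so every move can be reversed.

A \emph{center} of an edge $xp$ is a vertex $u\notin\{x,p\}$ adjacent to exactly one of $x$ and $p$. If $u$ is adjacent to $x$, then $ux$ is the \emph{stem} at $u$. A \emph{walk with center $u$} is a sequence of two moves $e\to f\to g$ in which $e$ and $g$ are distinct edges at $u$, and $u$ is a center of $f$. We call $f$ its \emph{middle edge}, and the state with blank $f$ its \emph{middle state}. The walks with a given middle state and center $u$ correspond to the ordered pairs of distinct available edges at $u$. Exchanging $e$ and $g$ gives the \emph{reverse} walk.

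A \emph{slot} consists of a state, with blank $e$, and an edge $g\ne e$ that shares an end $u$ with $e$. It \emph{contains} the walks $e\to f\to g$ with center $u$ that begin at this state. Each state has at most $2\Delta-2$ slots. The following lemma restates Claim 3 of \cite{DY} and the transfer of weight used there.

\begin{lemma}\label{count}
Give each walk a nonnegative weight. Suppose that a walk and its reverse always have total weight at most $c$. Suppose also that, in each slot, every set of walks whose middle edges see one another has total weight at most $c$. Then the total weight of all walks is at most $c$ times the number of slots.
\end{lemma}
\pf
Call a walk \emph{loose} if its middle edge fails to see the middle edge of another walk in its slot. We claim that the reverse of a loose walk is alone in its own slot.

Let $e\to f\to g$ and $e\to f'\to g$ lie in one slot, with $f$ not seeing $f'$. Let $\alpha,\alpha',\beta$ be the initial colors of $f,f',g$. These colors are distinct. Also $\beta\in L(f')$, and $g$ is the only edge of color $\beta$ seen by $f'$. So after $e\to f\to g$, the edge $f'$ sees no $\beta$. Suppose that we can now return by a walk $g\to h\to e$ with $h\ne f$. If $h=f'$, then after $g\to h$ we can give $\beta$ to $f'$, which colors $F$. Otherwise the color $\gamma$ of $h$ differs from $\beta$ and $\alpha'$, since $h$ sees both $g$ and $e$. After the return, $f,g,h$ have colors $\beta,\gamma,\alpha$. We give $\beta$ to $f'$ and $\alpha'$ to $e$, which again colors $F$. This proves the claim.

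Transfer the weight of each loose walk to its reverse. A slot with one walk now holds at most $c$. A slot with several walks receives nothing, and it keeps only the weights of walks whose middle edges see one another.
\qed

Our main result is the following.

\begin{theorem}\label{main}
Let $G$ have maximum degree at most 4, and let $X$ be the set of vertices that lie in a house or a doubled pentagon of $G$. Suppose that $|L(e)|\ge19$ for every edge $e$, and that $|L(e)|\ge20$ whenever $e$ meets $X$. Then $G$ has an $L$-coloring.
\end{theorem}

Theorem \ref{main} contains the theorem of Deng and Yu, and our proof does not assume their result. If $G$ has no 4-cycle, or has no 5-cycle (for instance, if $G$ is bipartite), then $X$ is empty and $G$ is strongly 19-edge-choosable.

We first treat graphs without short cycles, for which we can handle every maximum degree at once. For girth at least six, Cranston \cite{Cr} gave the bound $2\Delta^2-3\Delta+2$, and Zang \cite{Za} extended it to girth five. Mahdian \cite{Ma} gave the bound $O(\Delta^2/\log\Delta)$, which is stronger than ours when $\Delta$ is very large.

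\begin{theorem}\label{girth}
Let $\Delta\ge4$. Every graph with maximum degree at most $\Delta$ and girth at least five is strongly $(\Delta^2+\lfloor3\Delta/2\rfloor-3)$-edge-choosable.
\end{theorem}
\pf
Suppose that some list assignment fails. Since $d(e)\le2\Delta(\Delta-1)$, inequality (\ref{avail}) gives $|U|\ge5\Delta-7$ in every state. By the girth condition, each edge seen by the blank is incident with exactly one center of the blank. For a center, let $a$ be the number of available edges at it, and let $b$ be the number of these other than the stem. Thus $b\le a\le b+1$.

Call a move $m$ \emph{long} if the old and new blanks have no common end. Its reverse $\bar m$ is then long too. Write $a(m)$ and $b(m)$ for the values, before the move, at the center incident with the new blank. Put $\rho(m)=\max\{b(m),2\}$. Give a walk weight $1/\rho(m)$ if its first move $m$ is long, and weight $1/(\Delta-1)$ otherwise. No weight exceeds $1/2$.

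We check that Lemma \ref{count} applies with $c=1$. Take a slot with blank $e$ and center $u$, and a set $Y$ of its middle edges that see one another. Each has the form $xp$ with $x\in N(u)$. If $xp,yq\in Y$, where $x$ and $y$ are distinct neighbors of $u$, then the girth condition forces $p$ and $q$ to be distinct and adjacent. Three edges of $Y$ that do not all use the same neighbor of $u$ would therefore give a 3-cycle or a 4-cycle. So either $|Y|\le2$, or all edges of $Y$ use the same neighbor $x$. In the latter case, if $e=ux$, then $Y$ has at most $\Delta-1$ edges, each of weight $1/(\Delta-1)$. If $e\neq ux$, then $Y$ has at most $b$ edges, each of weight $1/\max\{b,2\}$, where $b$ is taken at the center $x$ of $e$. In every case the total is at most 1.

Now we bound the total weight from below. A long move $m$ begins exactly $a(\bar m)-1$ walks. If $a(\bar m)>a(m)$, then $b(\bar m)\ge b(m)$, and so $\rho(\bar m)\ge\rho(m)$. By this and the symmetric statement,
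$$
\frac{a(\bar m)-1}{\rho(m)}+\frac{a(m)-1}{\rho(\bar m)}\ \ge\ \frac{a(m)-1}{\rho(m)}+\frac{a(\bar m)-1}{\rho(\bar m)}.
$$
Sum this over all long moves, and count the remaining walks by their middle states. We find that the total weight is at least the sum, over all states and all centers of their blanks, of
$$
\frac{b(a-1)}{\max\{b,2\}}+\frac{(a-b)\,b}{\Delta-1}.
$$
This expression is at least $a-1$ unless $(a,b)=(2,1)$. In that case it equals $a-1-\varepsilon$, where $\varepsilon=\frac12-\frac1{\Delta-1}>0$. A blank has at most $2\Delta-2$ centers. Fewer than $2\Delta-2$ of them have $a=2$, since $|U|\ge5\Delta-7>4\Delta-4$. Hence each state contributes more than
$$
(5\Delta-7)-(2\Delta-2)(1+\varepsilon)=2\Delta-2 .
$$
This contradicts Lemma \ref{count}.
\qed

For $\Delta=4,5,6,7$ the bound in Theorem \ref{girth} is $19,29,42,56$, while the conjectured bound is $20,29,45,58$. In general $\lfloor3\Delta/2\rfloor-3\le\lfloor\Delta/2\rfloor^2$. Together with the known cases $\Delta\le3$, this proves the conjecture for all graphs of girth at least five.

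In Sections \ref{three}--\ref{five} we assume that $G$ and $L$ form a counterexample to Theorem \ref{main}. Section \ref{three} restricts the triangles near active edges. Section \ref{four} defines weights that allow for 4-cycles, and shows that each middle state carries weight at least 20. Section \ref{five} shows that Lemma \ref{count} applies with $c=10/3$. The main difficulty there comes from 5-cycles.

\section{Triangles}\label{three}

For an edge $f=xp$, let $Z(f)=(N(x)\cup N(p))\setminus\{x,p\}$. An edge with both ends in $Z(f)$ is an \emph{inner edge} of $f$. The edges seen by $f$ are exactly those that meet $Z(f)$. If $f$ lies on $t$ triangles, then $|Z(f)|\le6-t$, and so
\begin{equation}\label{deg}
d(f)\le24-4t-(\text{number of inner edges of }f).
\end{equation}
In particular, $d(f)\le23$ if $f$ meets a triangle. We will often use the fact that $f$ is inactive if $d_F(f)\le18$, or if $f$ meets $X$ and $d_F(f)\le19$.

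\begin{lemma}\label{tri}
If an active edge meets a triangle $T$, then no edge of $T$ lies on a 4-cycle.
\end{lemma}
\pf
Suppose that an edge of $T$ lies on a 4-cycle. We show that every edge meeting $T$ is inactive.

First suppose that the 4-cycle contains all three vertices of $T$. Then we may write $T=yzw$, where $yz$ lies on a second triangle $yzw'$. By (\ref{deg}), $d(yz)\le16$, so $yz$ is inactive. Each of the other four edges of these triangles lies on a triangle, has an inner edge, and sees $yz$. So it has $d_F\le18$. Any further edge that meets $T$ sees these five inactive edges, so it too has $d_F\le18$.

Otherwise we may write $T=yzw$, where the 4-cycle $yzz'y'$ avoids $w$. These five vertices form a house, so every edge meeting $T$ meets $X$. Since $y'z'$ is an inner edge of $yz$, we have $d(yz)\le19$, and $yz$ is inactive. The edges $yw$ and $zw$ have $d\le20$ and see $yz$, so they are inactive. The edge $yy'$ has inner edges $zw$ and $zz'$, and it sees the three edges of $T$, so it is inactive. Any further edge that meets $T$ has $d\le23$ and sees these four inactive edges.
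\qed

\section{4-cycles}\label{four}

Consider a walk $ui\to xp\to u\ell$, where the center $u$ is adjacent to $x$. Put $I=\{i,\ell\}$ and $S=N(u)\cap N(p)$, so that $x\in S$. The \emph{base weight} of the walk is
$$
\begin{cases}
1 & \text{if } |S|=1,\\
\frac12+\frac14\bigl([x\in I]-[y\in I]\bigr) & \text{if } S=\{x,y\},\\
\frac4{15} & \text{if } |S|=3,\\
0 & \text{if } |S|=4,
\end{cases}
$$
where $[\cdot]$ is 1 for a true statement and 0 for a false one. The first two values are those of \cite{DY}, up to scale.

Call the center $u$ \emph{rich} if $|S|\ge3$. Call the walk \emph{light} if some other center of $xp$ adjacent to $x$ is rich. The \emph{reduced weight} of a walk is its base weight, multiplied by $9/10$ if the walk is light. Finally, the \emph{weight} of a walk with middle edge $f$ is its reduced weight multiplied by
$$
\lambda(f)=\frac{20}{20+8[f\text{ meets }X]+4[f\text{ meets a triangle}]}\in\Bigl\{1,\frac56,\frac57,\frac58\Bigr\}.
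$$
No walk has weight more than 1.

\begin{lemma}\label{middle}
For each state, the walks with this middle state have total weight at least 20. If some active edge meets a triangle, then the inequality is strict for some state.
\end{lemma}
\pf
Let $f=xp$ be the blank. For a center $u$, let $a$ be the number of available edges at $u$, and let $W$ be the total base weight of the walks with this middle state and center $u$.

Suppose first that $f$ lies on a triangle. By (\ref{deg}) it lies on only one, and by Lemma \ref{tri} it lies on no 4-cycle. So every center has $|S|=1$, no walk is light, and $W=a(a-1)\ge4a-6$. There are at most four centers, and at most four edges seen by $f$ meet none of them. By (\ref{avail}) and (\ref{deg}), $\sum a\ge2|L(f)|-24$. Hence $\sum W\ge8|L(f)|-120>20/\lambda(f)$.

Now suppose that $f$ lies on no triangle, so that its centers are the vertices of $Z(f)$. Call an inner edge a \emph{cross edge} if it joins $N(x)$ to $N(p)$. A center is incident with $h=|S|-1$ cross edges. Let $j$ be the number of these that are available, and put $\sigma=a-(j+h)/2$. Each cross edge meets two centers, so $\sum\sigma$ is at least $|U|$ minus the number of cross edges. If $f$ meets a triangle, then it has an inner edge that is not a cross edge. Thus (\ref{avail}) and (\ref{deg}) give
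\begin{equation}\label{sigma}
\sum\sigma\ge2|L(f)|-24+[f\text{ meets a triangle}]+n,
\end{equation}
where $n$ is the number of inactive edges seen by $f$.

We claim that $W\ge4\sigma-6$ at every center, and that $W\ge4\sigma-6+\frac65$ at every rich center. Note that $a-j\le4-h$.
\begin{itemize}
\item If $h=0$, then $W=a(a-1)\ge4a-6$.
\item If $h=1$, then $4\sigma-6=4a-2j-8$, which is positive only for $a\ge3$. If $a=3$ and $j=0$, the stem is available and $W=4$. If $a=3$ and $j=1$, then $W\ge2$. If $a=4$, then $j=1$ and $W=6$.
\item If $h=2$, then $4\sigma-6=4a-2j-10$. For $a=4$, $a=3$ and $a\le2$, this is at most $2$, $0$ and $-2$ respectively, while $W$ is $\frac{16}5$, $\frac85$ and at least 0.
\item If $h=3$, then $\sigma\le1$, so $4\sigma-6\le-2$.
\end{itemize}

If $W$ is replaced by $\frac9{10}W$, each of these lower bounds drops by at most $\frac35$. This is clear when $W\le6$. The only other case is $h=0$ and $a=4$, where $\frac9{10}\cdot12\ge10$.

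Consider the at most three centers adjacent to $x$. If none is rich, none of their walks is light. If exactly one is rich, its own walks are not light, and its surplus of $\frac65$ pays for the other two. If at least two are rich, their surplus of at least $\frac{12}5$ pays for all three. The same holds for the centers adjacent to $p$. By (\ref{sigma}), the total reduced weight is therefore at least
$$
\sum(4\sigma-6)\ \ge\ 4\sum\sigma-36\ \ge\ \frac{20}{\lambda(f)}+4n .
$$

For the last assertion, let an active edge $f$ meet a triangle. If some active edge lies on a triangle, its states give a strict inequality by the first case. Otherwise the states with blank $f$ have $n\ge3$.
\qed

\section{5-cycles}\label{five}

Fix a slot, with blank $ui$ and second edge $u\ell$, and put $I=\{i,\ell\}$. Let $Y$ be a set of middle edges of walks in this slot that see one another. We transfer the terms for walks to their middle edges, and we discard edges of weight 0. Call $Y$ \emph{good} if its total weight $w(Y)$ is at most $10/3$, with strict inequality unless an edge of $Y$ meets a triangle. We will show that $Y$ is always good.

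Let $A=N(u)$. When convenient we name its vertices by numbers from $\{1,2,3,4\}$. Each edge of $Y$ has the form $xp$, with $x\in A$ and $p\notin A\cup\{u\}$. Let $P$ be the set of these ends $p$. Each vertex of $A$ has at most three neighbors in $P$. For $p\in P$, put
$$
S_p=N(p)\cap A,\qquad R_p=\{x\in A: xp\in Y\}.
$$
Call $p$ a \emph{single}, a \emph{double} or a \emph{triple} according to $|S_p|$, and call it \emph{full} if $R_p=S_p$. Let $\omega(p)$ be the total reduced weight of the edges of $Y$ at $p$. Then $\omega(p)\le1$. Moreover, $\omega(p)\le\frac45$ if $p$ is a triple, and $\omega(p)\le\frac34$ if $p$ is not full. Since $Y$ is good when $|P|\le3$, we assume that $|P|\ge4$.

The blank is active and meets every triangle through $u$. By Lemma \ref{tri}, each component of $G[A]$ is therefore a vertex or an edge. We call a component of the second kind a \emph{pair}. By the same lemma, a vertex of $P$ with a neighbor in a pair is a single. Say that $p,q\in P$ are \emph{apart} if no component of $G[A]$ meets both $S_p$ and $S_q$. We need three observations.

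\begin{itemize}
\item[(a)] \emph{If $p$ and $q$ are apart, then they are adjacent.} Their edges in $Y$ can see each other in no other way. Thus $uxpqy$ is a 5-cycle for all $x\in S_p$ and $y\in S_q$.

\item[(b)] \emph{If $S_p$ meets $S_q$, then $R_p\subseteq S_q$ or $R_q\subseteq S_p$.} This is clear if $p$ or $q$ is a single. Otherwise neither has a neighbor in a pair, and Lemma \ref{tri} shows that they are not adjacent. Then $x\in R_p\setminus S_q$ and $y\in R_q\setminus S_p$ would give edges $xp$ and $yq$ that do not see each other.

\item[(c)] \emph{If $p,q\in P$ have at least three common neighbors and $x\in R_p\cap S_q$, then $xp$ is light.} Indeed, $xp$ lies on a 4-cycle, and hence on no triangle. So $q$ is a rich center of $xp$.
\end{itemize}

\begin{lemma}\label{none}
If no two vertices of $P$ are apart, then $Y$ is good.
\end{lemma}
\pf
If some vertex of $P$ has a neighbor in a pair, then all have a neighbor in that pair. So $|P|=4$, every edge of $Y$ meets a triangle, and $w(Y)\le4\cdot\frac56=\frac{10}3$.

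Otherwise the sets $S_p$ pairwise intersect. For distinct $p,q\in P$, draw an arc from $p$ to $q$ when $R_p\subseteq S_q$. By (b), every two vertices are joined by an arc. Each out-degree is at most 2, since a vertex of $R_p$ has at most two other neighbors in $P$. Hence $|P|\le5$. If $|P|=5$, then every out-degree is 2 and no two vertices are joined in both directions. The neighbors in $P$ of any $x\in R_p$ are then exactly $p$ and its two out-neighbors. It follows that the five sets $R_p$ are disjoint, which is impossible. So $|P|=4$.

Suppose that two vertices $p,q$ are full, say with $S_p\subseteq S_q$, and let $r,s$ be the other two. Each vertex of $S_p$ is adjacent to at most one of $r$ and $s$. So $S_r\cap S_p$ and $S_s\cap S_p$ are disjoint and nonempty, and neither $S_r$ nor $S_s$ contains $S_p$. By (b), both $R_r$ and $R_s$ lie in $S_p$. But then (b) fails for $r$ and $s$. Thus at most one vertex is full, and $w(Y)\le1+3\cdot\frac34<\frac{10}3$.
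\qed

The next lemma excludes a dense configuration that arises twice below.

\begin{lemma}\label{dense}
Let $p,p'\in P\cap X$ be distinct singles with the same neighbor $x\in A$. Then there are no three vertices $q_1,q_2,q_3\in P$, each adjacent to $p$ and $p'$, such that every two of them have a common neighbor outside $\{p,p',q_1,q_2,q_3\}$.
\end{lemma}
\pf
Suppose there are. For $k=2,3$, let $z_k$ be such a common neighbor of $q_1$ and $q_k$. The edge $pq_1$ has the five inner edges $xp'$, $p'q_2$, $p'q_3$, $z_2q_2$ and $z_3q_3$. It meets $X$, so it is inactive. Likewise $pq_2$ and $pq_3$ are inactive. The active edge $xp$ sees these three edges and has the three inner edges $p'q_1,p'q_2,p'q_3$. So $d_F(xp)\le18$, a contradiction.
\qed

\begin{lemma}\label{withtri}
If three vertices of $P$ are pairwise apart, or some vertex of $P$ has a neighbor in a pair, then $Y$ is good.
\end{lemma}
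\pf
First let $p,q,r$ be pairwise apart, so that they form a triangle. Let $s$ be another vertex of $P$. By Lemma \ref{tri}, $s$ is adjacent to at most one of $p,q,r$. So we may assume that $s$ is apart from neither $q$ nor $r$. Then $s$ is not a single, and hence it shares a neighbor in $A$ with each of $q$ and $r$. If $s$ were adjacent to $p$, then $pq$ would lie on a 4-cycle. Hence $s$ also shares a neighbor in $A$ with $p$, and $s$ is a triple.

One of $p,q,r$ is a single, so there are at most two such vertices $s$. Each forms doubled pentagons with the 5-cycles from (a), so $P\subseteq X$. Thus $w(Y)\le3\cdot\frac58+2\cdot\frac45\cdot\frac57<\frac{10}3$.

Now assume that no three vertices are pairwise apart. Let $\{1,2\}$ be a pair with a neighbor in $P$. Let $M$ be the set of its neighbors in $P$, and put $Q=P\setminus M$. By Lemma \ref{none}, we may assume that $Q\ne\emptyset$. Every vertex of $M$ is apart from every vertex of $Q$, and so is adjacent to it. Hence $|M|,|Q|\le3$, and no two vertices of $Q$ are apart.

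If $|M|=3$, then $P\subseteq X$. To see this, say that $p,p'\in M$ are adjacent to 1 and $p''\in M$ is adjacent to 2. For $q\in Q$ and $y\in S_q$, the vertex $p'$ forms a doubled pentagon with each of the 5-cycles $u1pqy$ and $1pqp''2$. Since $p''$ is adjacent to all of $Q$, Lemma \ref{dense} now shows that $|Q|\le2$ in this case. So always $|P|\le5$.

Suppose that $\{3,4\}$ is also a pair. Then every edge of $Y$ meets a triangle. If $|P|=4$, we get $w(Y)\le\frac{10}3$. If $|P|=5$, then by symmetry $|M|=3$, so $P\subseteq X$ and $w(Y)\le5\cdot\frac58<\frac{10}3$.

Otherwise the sets $S_q$, for $q\in Q$, are pairwise intersecting subsets of $\{3,4\}$. So we may assume that all contain 3. If $|Q|\ge2$, then any $q'\in Q-q$ forms a doubled pentagon with $uxpq3$, where $p\in M$ and $S_p=\{x\}$. If $|Q|=1$, then $|M|=3$. In both cases $P\subseteq X$. There are three possibilities.
\begin{itemize}
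\item If $|P|=4$, then $w(Y)\le\frac{20}7$.
\item If $(|M|,|Q|)=(3,2)$, then $w(Y)\le\frac{15}8+\frac{10}7=\frac{185}{56}$.
\item If $(|M|,|Q|)=(2,3)$, then every two vertices of $Q$ have three common neighbors. By (c), an edge of $Y$ at $q\in Q$ is light unless it is $4q$ and $q$ is the only neighbor of 4 in $Q$. So $w(Y)\le\frac54+\frac57(1+\frac95)=\frac{13}4$.
\end{itemize}
Each bound is less than $\frac{10}3$.
\qed

From now on we assume that Lemmas \ref{none} and \ref{withtri} do not apply. Thus two vertices are apart exactly when their sets $S_p$ are disjoint. Some two vertices $p,q$ are apart, but no three are pairwise apart.

We claim that $P\subseteq X$. Any third vertex $r$ shares a neighbor $x\in A$ with one of $p$ and $q$, say with $p$. Either $r$ also shares a neighbor $y\in A$ with $q$, or $r$ is adjacent to $q$ and we take any $y\in S_q$. In both cases $r$ forms a doubled pentagon with $uxpqy$. This proves the claim.

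Hence $w(Y)\le\frac57\Omega$, where $\Omega=\sum_{p\in P}\omega(p)$. It remains to show that $\Omega<\frac{14}3$, which is clear if $|P|=4$.

\begin{lemma}\label{fivev}
If $|P|=5$, then $\Omega\le\frac{93}{20}$.
\end{lemma}
\pf
Call a vertex \emph{heavy} if it is a single or a full double. Every other vertex has $\omega\le\frac45$. If two vertices are not heavy, then $\Omega\le\frac{23}5$. So assume that at least four are heavy.

By (b), the sets $S_p$ of heavy vertices are pairwise nested or disjoint. They have no common element, and no three are pairwise disjoint. So exactly two distinct sets $B_1,B_2$ are minimal among them. Say $1\in B_1$ and $2\in B_2$.

Suppose that $S_t\supseteq B_1\cup B_2$ for some heavy $t$. Then $B_1=\{1\}$, $B_2=\{2\}$ and $S_t=\{1,2\}$. Since no three vertices are pairwise apart, every vertex of $P$ is adjacent to 1 or 2. Hence, of the four vertices other than $t$, two are adjacent to 1 but not 2, and two are adjacent to 2 but not 1. Call them $p,p'$ and $q,q'$. Those that are heavy are singles, so we may assume that $p,p',q$ are singles. By (a), both $p$ and $p'$ are adjacent to $q$ and $q'$. By (c), each single among the four has $\omega\le\frac9{10}$. Thus $\Omega\le1+4\cdot\frac9{10}=\frac{23}5$.

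Otherwise the heavy vertices split into classes $H_1$ and $H_2$, according to whether $S_p$ contains $B_1$ or $B_2$. Each class has at most three vertices, and their sets form a chain. Vertices in different classes are apart, and hence adjacent.

Suppose that both classes have at least two vertices. By (c), every edge from $k$ to $H_k$ is light, for $k=1,2$. If a class contains two doubles, then their other edges are light as well. So each class has at most one vertex with $\omega>\frac9{10}$, and this vertex has $\omega\le1-\frac1{10}\cdot\frac14=\frac{39}{40}$. Hence $\Omega\le2\cdot\frac{39}{40}+3\cdot\frac9{10}=\frac{93}{20}$.

Finally, suppose that $|H_1|=3$ and $H_2=\{q\}$. The fifth vertex $s$ is not heavy, and it is not adjacent to 1. Two vertices $p,p'\in H_1$ have $S_p=S_{p'}$. If they are doubles, their common neighbors include $S_p$ and $q$. If they are singles, their common neighbors include $1$, $q$ and $s$. By (c), all their edges in $Y$ are light. So $\Omega\le\frac95+2+\frac45=\frac{23}5$.
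\qed

\begin{lemma}\label{sixv}
If $|P|\ge6$, then $\Omega\le\frac{68}{15}$.
\end{lemma}
\pf
If $P$ has no single, then $|P|=6$, because $\sum|S_p|\le12$. Suppose that $S_p=\{x\}$. Every vertex of $P$ not adjacent to $x$ is adjacent to $p$. So again $|P|=6$, and exactly three vertices of $P$ are not adjacent to $x$. No two of these three are apart, so Lemma \ref{dense} shows that no other single is adjacent to $x$. Singles with different neighbors in $A$ are apart. Hence $P$ has at most two singles.

Next we show that distinct doubles have distinct sets. Suppose that $S_p=S_{p'}=\{1,2\}$. At most two further vertices of $P$ are adjacent to 1 or 2. All the rest are adjacent to $p$ and $p'$, so there are at most two of those. Thus there are exactly two vertices $r,r'$ of the first kind and two vertices $q,q'$ of the second. Since $q$ and $q'$ are not apart, we may assume that both are adjacent to 3. If either is a single, let it be $q$.

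The edge $pq$ has inner edges $1p'$, $2p'$, $p'q'$ and $3q'$. If $q$ and $q'$ are both doubles, then $4q'$ is a fifth. If $q$ is a single, then one of $r,r'$ is not adjacent to 3, and so is adjacent to $q$. Its edge to $\{1,2\}$ is then a fifth. Hence $pq$ is inactive. The edge $1p$ has inner edges $u2$, $2p'$, $p'q$ and $p'q'$, and it sees $pq$, so it is inactive. Likewise $2p$ is inactive. This contradicts $R_p\neq\emptyset$.

Now, as in \cite{DY}, for each double $p$ with $S_p=\{x,y\}$ and $x\in R_p$, charge the base weight of $xp$ to $y$. Since doubles have distinct sets, (b) shows that no vertex is charged twice. A charge to $y$ is at most $\frac12$ if $y\in I$, and at most $\frac34$ otherwise. So the doubles contribute at most $\frac52$ to $\Omega$.

If there is no triple, then $\Omega\le\frac92$. If there is at most one single, then $\sum|S_p|\le12$ allows at most one triple, and $\Omega\le1+\frac52+\frac45=\frac{43}{10}$. So assume that $S_p=\{1\}$ and $S_q=\{2\}$, and that there is a triple $t$. Every vertex of $P$ is adjacent to 1 or 2. Since $|P|=6$, each is adjacent to exactly one of them.

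Say $S_t=\{1,3,4\}$. The third neighbor $r$ of 1 in $P$ is not a single, so we may assume that $3\in S_r$. The vertex $q$ is adjacent to $p$, $r$ and $t$. The edge $1t$ has inner edges $u3$, $u4$, $3r$, $pq$ and $rq$, so it is inactive. The edge $3t$ has inner edges $u1$, $u4$, $1r$ and $rq$, and it sees $1t$, so it is inactive. Thus $R_t=\{4\}$ and $\omega(t)\le\frac4{15}$. The same bound holds for every triple. If there are at least two triples, then $\Omega\le4+\frac8{15}=\frac{68}{15}$.

Otherwise the remaining two vertices are doubles, with $S_s=\{2,3\}$ and $S_{s'}=\{2,4\}$. Applying (b) to $s$ and $t$ gives $R_s=\{3\}$. Applying it to $s$ and $s'$ then gives $R_{s'}=\{2\}$. So
$$
\omega(s)+\omega(s')\le1+\tfrac14\bigl([3\in I]-[4\in I]\bigr)\le\tfrac54,
$$
and $\Omega\le3+\frac4{15}+\frac54<\frac{68}{15}$.
\qed

\noindent\textbf{Proof of Theorem \ref{main}.}
Let $N>0$ be the number of states. Both $\frac{93}{20}$ and $\frac{68}{15}$ are less than $\frac{14}3$, so we have shown that every $Y$ is good. A walk and its reverse have total weight at most 2. By Lemma \ref{count}, the total weight of all walks is at most $\frac{10}3\cdot6N=20N$, and it is strictly less if no active edge meets a triangle. By Lemma \ref{middle}, the total is at least $20N$, and it is strictly more if some active edge meets a triangle. This is a contradiction.
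\qed

\section{Conclusion}

By Theorem \ref{main}, every graph with maximum degree 4 has a strong edge-coloring with colors $1,\dots,20$ in which color 20 appears only on edges that meet a house or a doubled pentagon. Unlike the 22-color theorem of \cite{Cr}, our result is proved only for simple graphs, and the proof does not supply an efficient algorithm.

We have not determined whether 19 colors suffice for every connected graph with maximum degree 4 other than the fully doubled 5-cycle. No such theorem could use fewer than 18 colors, since the 18 edges of the circulant graph on $\mathbb{Z}_9$ with differences $\pm1,\pm3$ all see one another.

Our weights cannot settle the question. Take a 5-cycle $uxpqy$, a vertex $u'$ adjacent to $x$ and $y$, and a vertex $p'$ adjacent to $x$ and $q$. The edges $xu'$, $yu'$, $xp$, $xp'$ and $yq$ see one another, and in a slot at $u$ they can have total reduced weight 4. With lists of size 19 our count can afford only $10/3$. The comparison of a move with its reverse, used for Theorem \ref{girth}, may help to close this gap.

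\section{Acknowledgements}

This paper owes its method to Deng and Yu \cite{DY}. The states and walks, Lemma \ref{count}, the base weights for $|S|\le2$, and the charging of doubles in Lemma \ref{sixv} are theirs. Lemmas \ref{tri}, \ref{middle} and \ref{withtri} adapt steps of their proof. The new ingredients are the comparison of opposite moves in Theorem \ref{girth}, the scaling of weights by $\lambda$, and the light walks, which replace their reduction of copies of $K_{3,3}-e$.

\begin{thebibliography}{99}
\bibitem{An} L. D. Andersen, The strong chromatic index of a cubic graph is at most 10, \emph{Discrete Math.} 108 (1992), 231--252.
\bibitem{CW} J. Cheng and R. Wang, The Erd\H{o}s--Ne\v{s}et\v{r}il conjecture for graphs of large maximum degree, arXiv:2612.29989.
\bibitem{Cr} D. W. Cranston, Strong edge-coloring of graphs with maximum degree 4 using 22 colors, \emph{Discrete Math.} 306 (2006), 2772--2778.
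\bibitem{DY} K. Deng and G. Yu, Subquartic graphs are strongly 20-edge-choosable, arXiv:2612.44104.
\bibitem{Ho} P. Hor\'ak, The strong chromatic index of graphs with maximum degree four, in \emph{Contemporary Methods in Graph Theory}, 1990, 399--403.
\bibitem{HQT} P. Hor\'ak, H. Qing and W. T. Trotter, Induced matchings in cubic graphs, \emph{J. Graph Theory} 17 (1993), 151--160.
\bibitem{HSY} M. Huang, M. Santana and G. Yu, Strong chromatic index of graphs with maximum degree four, \emph{Electron. J. Combin.} 25(3) (2018), P3.31.
\bibitem{LWS} Q. Liu, S. Wang and Z. Shao, The Erd\H{o}s--Ne\v{s}et\v{r}il conjecture for graphs of maximum degree four, arXiv:2612.33441.
\bibitem{Ma} M. Mahdian, The strong chromatic index of $C_4$-free graphs, \emph{Random Structures Algorithms} 17 (2000), 357--375.
\bibitem{WP} P. Wu and Q. Peng, Proof of the Erd\H{o}s--Ne\v{s}et\v{r}il conjecture at maximum degree four, preprint, Zenodo, 2026, as cited in \cite{DY,LWS}.
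\bibitem{Za} C. Zang, The strong chromatic index of graphs with maximum degree $\Delta$, arXiv:1510.00785.
\end{thebibliography}
\end{document}
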